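\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\rH}{\overline{H}}
\newcommand{\dil}{\mathrm{dil}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}

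\title[A short proof of the Prym volume formula]{A short proof of the volume formula for the Prym variety of a dilated double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Ghosh and Zakharov for the volume of the tropical Prym variety of a dilated double cover. The proof uses the Cauchy--Binet formula and the exact homology sequence of a pair, and is independent of the volume formulas for Jacobians and for free double covers.
\end{abstract}

\maketitle

\section{Introduction}

In tropical geometry, metric graphs take the place of algebraic curves, and real tori with integral structure take the place of abelian varieties. The basic example of such a torus is the \emph{Jacobian} $\Jac(\Ga)$ of a metric graph $\Ga$. It is built from the cycles and the edge lengths of $\Ga$, and its dimension is the \emph{genus} $g(\Ga)=b_1(\Ga)$.

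A \emph{double cover} $\pi:\tGa\to\Ga$ is a degree two harmonic morphism. The points of $\Ga$ with only one preimage form the \emph{dilation subgraph}, and $\pi$ is called \emph{free} or \emph{dilated} according to whether this subgraph is empty or not. Following the classical construction, Jensen and Len~\cite{JL} (see also~\cite{LU}) defined the \emph{Prym variety} $\Prym(\tGa/\Ga)$ to be the identity component of the kernel of the norm map $\Jac(\tGa)\to\Jac(\Ga)$.

\subsection*{The volume formulas}
An, Baker, Kuperberg, and Shokrieh~\cite{ABKS} expressed $\Vol^2(\Jac(\Ga))$ as a sum over the spanning trees of $\Ga$. Len and Zakharov~\cite{LZ} found the corresponding formula for the Prym variety of a free double cover. Their sum runs over certain edge sets called \emph{odd genus one decompositions}, or \emph{ogods}, and is a metric version of results on signed graphs due to Zaslavsky~\cite{Zas} and to Reiner and Tseng~\cite{RT}.

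Ghosh and Zakharov~\cite{GZ} extended the formula to dilated covers. They classify the ogods, and then factor the spanning tree polynomial of $\tGa$ by two inductions, on dilated vertices and on dilated edges, starting from the theorem of~\cite{LZ}. They then compare the volumes of the Prym variety and the two Jacobians, using homology bases adapted to the cover that were constructed by R\"ohrle and Zakharov~\cite{RZ1}. The factorization was later generalized to abelian covers in~\cite{VZ}, again by reduction to the free case.

The shortest route that we know of in the later literature passes through the \emph{continuous Prym variety} of~\cite{RZ1}. This torus varies continuously under edge contractions (see also~\cite{Zak,Cap}), so its volume is a limit of the volumes computed in~\cite{LZ}. It maps to $\Prym(\tGa/\Ga)$ by an isogeny, whose degree is read off from the adapted bases. This route shortens the reduction, but still requires both the free case and the bases.

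\subsection*{Our results}
We prove the formula directly from the definition of the Prym variety.

\begin{theorem}[Theorem~\ref{thm:main}; Theorem 3.3 in~\cite{GZ}]
Suppose that the dilation subgraph of a double cover $\pi:\tGa\to\Ga$ has $d\geq 1$ connected components. Then
\[
\Vol^2(\Prym(\tGa/\Ga))=2^{1-d}\sum_{F}4^{r(F)-1}\prod_{e\in F}\ell(e),
\]
where $F$ ranges over the ogods of $\pi$ and $r(F)$ is the number of connected components of $\Ga\backslash F$.
\end{theorem}

Let $\iota$ be the involution of $\tGa$ over $\Ga$. We consider the lattice $M$ of cycles of the form $\ga-\iota\ga$, and compute the cokernel of its projection onto an \emph{arbitrary} set $F$ of undilated edges (Lemma~\ref{lem:coker}). This takes one exact sequence, and it accounts for every part of the formula. When $|F|$ is the rank of $M$, the cokernel is finite exactly for the ogods, and its order is then $2^{r(F)-1}$. When $F$ consists of all undilated edges, its torsion subgroup has order $2^{d-1}$. The Cauchy--Binet formula does the rest. We do not deform the cover, classify the ogods, construct bases of cycles, or use any matrix-tree theorem. The free case is not an input, and in fact follows from the same argument (Remark~\ref{rem:free}).

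Several ingredients have appeared before. Expanding the Gram determinant of a cycle lattice by Cauchy--Binet is classical (see~\cite[Section 5]{ABKS}). Reading the minors as orders of homology groups is the method of Kalai~\cite{Kal}, developed for flow lattices of cell complexes in~\cite{DKM}. The lattice $M$ is the one that defines the continuous Prym variety, and its index $2^{d-1}$ in $\Ker\pi_*$ was found in~\cite{RZ1}. For free covers, the numbers $2^{r(F)-1}$ occur in~\cite{LZ} as the local degrees of the Abel--Prym map. The relationship between the Prym variety and the signed graphic matroid, whose cobases are the ogods, is the subject of~\cite{RZ2}. Our contribution is the uniform calculation in Lemma~\ref{lem:coker} and the resulting proof.

\section{Setup and notation}

This section contains only definitions and their immediate consequences. Our conventions are those of~\cite{GZ}.

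\subsection{Metric graphs and double covers}
Every metric graph $\Ga$ is connected and comes with a finite oriented model, possibly with loops and multiple edges. The length of an edge $e$ is $\ell(e)$. For a set of edges $F$, the subgraph $\Ga\backslash F$ is obtained by deleting the interiors of these edges and keeping all vertices.

We use the following concrete description of a double cover $\pi:\tGa\to\Ga$. The map $\pi$ sends vertices to vertices and oriented edges to oriented edges. A vertex or edge of $\Ga$ is \emph{undilated} if it has two preimages and \emph{dilated} if it has one. An undilated edge $e$ has preimages $\te^+$ and $\te^-$ of length $\ell(e)$, labeled arbitrarily, while a dilated edge $e$ has a preimage $\te$ of length $\ell(e)/2$. The dilated vertices and edges make up a subgraph $\Ga_{\dil}$. We write $d$ for the number of its connected components, and $U$ for the set of undilated edges of $\Ga$.

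Exchanging preimages defines an involution $\iota$ of the oriented graph $\tGa$, whose orbits are the fibers of $\pi$. Since paths in $\Ga$ lift to $\tGa$, the preimage of a connected subgraph of $\Ga$ is either connected or consists of two components exchanged by $\iota$. It is connected whenever the subgraph has a dilated vertex.

\subsection{Integral tori and their volumes}
An \emph{integral torus} $\Sigma=\Hom(\Lambda,\RR)/\Lambda'$ is given by two lattices $\Lambda$ and $\Lambda'$ of equal rank and a nondegenerate pairing $[\cdot,\cdot]:\Lambda\times\Lambda'\to\RR$. Choose bases $\lambda_i$ of $\Lambda$ and $\lambda'_j$ of $\Lambda'$, and set
\begin{equation}
\Vol^2(\Sigma)=\bigl|\det[\lambda_i,\lambda'_j]\bigr|,
\label{eq:vol}
\end{equation}
an empty determinant being equal to $1$. This number does not depend on the bases.

A \emph{polarization} is a homomorphism $\zeta:\Lambda'\to\Lambda$ for which $[\zeta(\cdot),\cdot]$ is an inner product, and it is \emph{principal} if it is an isomorphism. Expressing the $\zeta(\lambda'_i)$ in terms of the $\lambda_i$ gives
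\begin{equation}
\det[\zeta(\lambda'_i),\lambda'_j]=|\Coker\zeta|\cdot\Vol^2(\Sigma).
\label{eq:gram}
\end{equation}
Hence $\Vol(\Sigma)$ is the Riemannian volume of $\Sigma$ with respect to any principal polarization, which is the volume considered in~\cite{GZ}. Formula~\eqref{eq:vol} spares us from choosing one (see also Remark~\ref{rem:pp}).

\subsection{Jacobians and Pryms}
The group $C_1(\Ga,\ZZ)$ of simplicial $1$-chains carries the pairing $[\sum a_ee,\sum b_ee]=\sum a_eb_e\ell(e)$, and $\Jac(\Ga)$ is the integral torus with $\Lambda=\Lambda'=H_1(\Ga,\ZZ)$. A double cover induces maps $\pi_*$ and $\pi^*$ on chains: $\pi_*$ sends each edge to its image, while $\pi^*(e)=\te^++\te^-$ for $e\in U$ and $\pi^*(e)=2\te$ otherwise. Both maps take cycles to cycles, and evaluating on edges shows that
\begin{equation}
\pi_*\pi^*=2,\qquad \pi^*\pi_*=1+\iota,\qquad \iota\pi^*=\pi^*.
\label{eq:pushpull}
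\end{equation}
Write $H=H_1(\tGa,\ZZ)$. The Prym variety $\Prym(\tGa/\Ga)$ is the integral torus with lattices
\[
K=\bigl(H/\pi^*H_1(\Ga,\ZZ)\bigr)/\text{torsion},\qquad K'=\Ker\bigl(\pi_*:H\to H_1(\Ga,\ZZ)\bigr),
\]
and with the pairing $K\times K'\to\RR$ induced from $H$. Since $\pi_*\pi^*=2$, both lattices have rank $h=g(\tGa)-g(\Ga)$.

\section{The volume formula}

\subsection{Ogods and the main theorem}
We begin with the sets that index the formula.

\begin{definition}[Definition 3.1 in~\cite{GZ}]
An \emph{ogod} of a double cover $\pi:\tGa\to\Ga$ is an $h$-element subset $F\subset U$ such that $\pi^{-1}(\Ga_i)$ is connected for every connected component $\Ga_i$ of $\Ga\backslash F$. The number of these components is the \emph{rank} $r(F)$.
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose that the dilation subgraph of a double cover $\pi:\tGa\to\Ga$ has $d\geq 1$ connected components. Then
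\begin{equation}
\Vol^2(\Prym(\tGa/\Ga))=2^{1-d}\sum_{F}4^{r(F)-1}\prod_{e\in F}\ell(e),
\label{eq:main}
\end{equation}
where $F$ ranges over the ogods of $\pi$.
\end{theorem}

\begin{example}
\label{ex:small}
Let $\Ga$ have two dilated vertices $v$ and $w$, an undilated vertex $u$, two edges $e_1$ and $e_2$ from $v$ to $u$, and an edge $e_3$ from $w$ to $u$. Here $d=h=2$. Deleting any two edges leaves two components, each with a dilated vertex, so every pair of edges is an ogod of rank two. Writing $\ell_i=\ell(e_i)$, we obtain
\[
\Vol^2(\Prym(\tGa/\Ga))=2(\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3).
\]
\end{example}

The proof uses two lemmas. The first rewrites the definition of the Prym variety in coordinates, and the second is the cokernel calculation.

\subsection{The lattices of the Prym variety}
The chains on $\tGa$ annihilated by $\pi_*$ are those of the form $\sum_{e\in U}x_e(\te^+-\te^-)$. We identify such a chain with the vector $x=(x_e)\in\ZZ^U$, so that $K'=H\cap\ZZ^U$, and we set
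\[
M=(1-\iota)H,\qquad \langle x,y\rangle=\sum_{e\in U}x_ey_e\ell(e).
\]
If a cycle $\ga\in H$ has coefficients $\ga_e^{\pm}$ on the edges $\te^{\pm}$, then $(1-\iota)\ga$ is the vector $(\ga_e^+-\ga_e^-)\in\ZZ^U$. In particular, $M\subset K'$.

\begin{lemma}
\label{lem:lattices}
The map $1-\iota$ induces an isomorphism $K\to M$, under which the pairing on $K\times K'$ becomes $\langle\cdot,\cdot\rangle$. Furthermore, $K'/M$ is the torsion subgroup of $\ZZ^U/M$.
\end{lemma}

\begin{proof}
A cycle $\ga\in H$ vanishes in $K$ if and only if a nonzero multiple of $\ga$ lies in $\pi^*H_1(\Ga,\ZZ)$. By~\eqref{eq:pushpull} this implies $\iota\ga=\ga$, and conversely $\iota\ga=\ga$ implies $2\ga=\pi^*\pi_*\ga$. Hence $K=H/\Ker(1-\iota)\cong M$. For $\ga\in H$ and $y\in K'$ we have
\[
[\ga,y]=\sum_{e\in U}(\ga_e^+-\ga_e^-)\,y_e\,\ell(e)=\langle(1-\iota)\ga,y\rangle.
\]
Finally, $K'/M$ is a torsion group because $2y=(1-\iota)y\in M$ for all $y\in K'$, and $\ZZ^U/K'$ is torsion-free because a chain is a cycle as soon as a nonzero multiple of it is.
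\end{proof}

\subsection{The coordinate projections}
For $F\subset U$, let $M_F$ be the image of $M$ under the coordinate projection $\ZZ^U\to\ZZ^F$.

\begin{lemma}
\label{lem:coker}
Let $\pi$ be dilated and let $F\subset U$ be any subset. Suppose that $\Ga\backslash F$ has $a$ components with connected preimage and $b$ components with disconnected preimage. Then
\[
\ZZ^F/M_F\cong(\ZZ/2\ZZ)^{a-1}\oplus\ZZ^{b}.
\]
\end{lemma}

\begin{proof}
Let $\tF=\{\te^{\pm}:e\in F\}$ and $X=\tGa\backslash\tF$. The subgraph $X$ contains all vertices of $\tGa$, so $H_1(\tGa,X)=\ZZ^{\tF}$. Since $\tGa$ is connected, the reduced homology sequence of the pair $(\tGa,X)$ ends with
\[
H\longrightarrow\ZZ^{\tF}\longrightarrow\rH_0(X)\longrightarrow 0,
\]
where the first map forgets the edges outside $\tF$. The maps commute with $\iota$, and the sequence remains exact when each term $A$ is replaced by $A/(1+\iota)A$, since this operation is right exact. The middle term then becomes $\ZZ^F$ via $\te^{\pm}\mapsto\pm e$, and a cycle $\ga\in H$ is sent to $(\ga_e^+-\ga_e^-)_{e\in F}$. Therefore
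\begin{equation}
\ZZ^F/M_F\cong\rH_0(X)/(1+\iota)\rH_0(X).
\label{eq:coker}
\end{equation}

The involution preserves $a$ of the components $X_i$ of $X$, and exchanges the others in $b$ pairs. Since $\Ga$ has a dilated vertex, some component $X_0$ is preserved. The differences $X_i-X_0$ with $i\neq0$ form a basis of $\rH_0(X)$, which $\iota$ permutes with $a-1$ fixed elements and $b$ transpositions. In the quotient by $1+\iota$, each fixed element contributes a summand $\ZZ/2\ZZ$ and each transposition contributes a summand $\ZZ$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first apply Lemma~\ref{lem:coker} to $F=U$. The graph $\Ga\backslash U$ consists of $\Ga_{\dil}$ and the undilated vertices, which are isolated, so $a=d$. By Lemma~\ref{lem:lattices}, it follows that $|K'/M|=2^{d-1}$.

Let $m_1,\ldots,m_h$ be any basis of $M$, and let $k_1,\ldots,k_h$ be any basis of $K'$. The matrix expressing the $m_j$ in terms of the $k_j$ has determinant $\pm2^{d-1}$, so Equation~\eqref{eq:vol} and Lemma~\ref{lem:lattices} give
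\[
\Vol^2(\Prym(\tGa/\Ga))=\bigl|\det\langle m_i,k_j\rangle\bigr|=2^{1-d}\det\langle m_i,m_j\rangle.
\]
Let $P$ be the matrix with columns $m_1,\ldots,m_h\in\ZZ^U$, and let $P_F$ be its submatrix with rows indexed by $F$. By the Cauchy--Binet formula,
\[
\det\langle m_i,m_j\rangle=\det\bigl(P^{T}\operatorname{diag}(\ell(e))\,P\bigr)=\sum_{F\subset U,\ |F|=h}(\det P_F)^2\prod_{e\in F}\ell(e).
\]
The columns of the square matrix $P_F$ generate $M_F$. Hence $|\det P_F|$ is the order of $\ZZ^F/M_F$ if this group is finite, and is zero otherwise. By Lemma~\ref{lem:coker}, the group is finite if and only if $b=0$, that is, if and only if $F$ is an ogod. In that case $a=r(F)$, so $(\det P_F)^2=4^{r(F)-1}$. This proves~\eqref{eq:main}.
\end{proof}

We close with two remarks, neither of which is needed for the proof.

\begin{remark}
\label{rem:free}
The same argument proves the formula of~\cite{LZ} for a free double cover. Dilation was used in Lemma~\ref{lem:coker} only to ensure that $a\geq1$. If $a=0$, label the components of $X$ as $X_1^{\pm},\ldots,X_b^{\pm}$, with $\iota X_i^{\pm}=X_i^{\mp}$. Then $X_1^+-X_1^-$ and the $X_i^{\pm}-X_1^{\pm}$ for $i\geq2$ form a basis of $\rH_0(X)$, and~\eqref{eq:coker} gives $\ZZ^F/M_F\cong\ZZ^b$ with $b\geq 1$. Thus the minors $\det P_F$ have the same description as above, while taking $F=U$ shows that $K'=M$. We obtain~\eqref{eq:main} without the factor $2^{1-d}$.
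\end{remark}

\begin{remark}
\label{rem:pp}
In~\cite[proof of Theorem 3.11]{GZ}, the squared volume of the Prym variety is evaluated as the Gram determinant of the polarization $\xi$ induced from $\Jac(\tGa)$, divided by $|\Coker\xi|$. By~\eqref{eq:gram}, this is always equal to~\eqref{eq:vol}. The normalization is explained there by means of a principal polarization~\cite[Proposition 3.14]{GZ}. We have avoided that statement, because for $d\geq2$ the triple $(K,K',[\cdot,\cdot])$ need not admit one.

Indeed, in Example~\ref{ex:small} label the edges so that the $\te_i^+$ have a common target. Then $K'=\{x\in\ZZ^3:x_1+x_2+x_3=0\}$, and a principal polarization is an isomorphism $\zeta:K'\to M$ satisfying $\langle\zeta x,y\rangle=\langle x,\zeta y\rangle$. If the $\ell_i$ are linearly independent over $\QQ$, this forces $(\zeta x)_iy_i=x_i(\zeta y)_i$ for each $i$. So $\zeta$ preserves the three lines $x_i=0$ in the plane $K'\otimes\QQ$, and is multiplication by some $c\in\QQ$. But then $c^2=|K'/M|=2$, which is impossible. With the normalization~\eqref{eq:vol}, Theorem~\ref{thm:main} holds for all dilated covers, whether or not a principal polarization exists.
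\end{remark}

\end{document}
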